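\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\gf}{\nabla_{\!\rm f}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\AAA}{\mathsf A}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\mass}{m_{\rm eff}}
\newcommand{\hd}{H_{\rm dip}}
\newcommand{\ed}{E_{\rm dip}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
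\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Binding at Small Bare Mass in the Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spinless Pauli-Fierz Hamiltonian without dipole approximation, with bare mass $m$, coupling $\alpha$ and a short range potential of negative integral. We prove that for large $|\alpha|$ there is a ground state for every $m>0$, which answers a question of Hiroshima, Spohn and Suzuki. Moreover, for every $\alpha\ne0$ the potential binds when $m$ is small enough, however weak it is, and the binding energy is $m^{3/7+o(1)}$. Binding is therefore not monotone in the mass. In the dipole approximation, by contrast, binding is always lost as $m\to0$. The proof shows that the particle lives in a cavity of the magnetic field whose wall has dimension less than three. It also gives $\mass/m\ge(\Lambda/m)^{8/7+\eta}$, with $\eta>0$, for a large ultraviolet cutoff $\Lambda$.
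\end{abstract}

\section{Introduction}
In three dimensions a shallow well does not bind a light particle. If $V\le0$ is short ranged and non-zero, the Schr\"odinger operator
\begin{equation}
H_{\rm p}(m)=-\frac1{2m}\Delta+V(x)
\end{equation}
has a negative eigenvalue exactly when $m$ exceeds a critical mass $m_{\rm c}>0$. Coupling the particle to the quantized radiation field with strength $\alpha$ gives the Pauli-Fierz Hamiltonian. Let $E_V$ and $E$ be the bottom of its spectrum with and without the potential. We say that $V$ \emph{binds} if $E_V<E$. In this case a ground state exists \cite{GLL}.

The photon cloud adds to the inertia of the particle and so favours binding. In the dipole approximation this was proved for large coupling in \cite{HS01}. For the full model, potentials slightly below the Schr\"odinger threshold were shown to bind at small coupling in \cite{HVV,CVV} and at any non-zero coupling in \cite{KM}. The threshold is continuous at $\alpha=0$ \cite{BV}.

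Hiroshima, Spohn and Suzuki \cite{HSS} described the transition in the dipole approximation by a critical mass $m_{\rm c}(\alpha)$. For slowly varying potentials it is close to $m_{\rm c}-c_0\alpha^2$, an expression which vanishes at a finite coupling. They asked \cite[Remark 4.5]{HSS} whether the full Pauli-Fierz operator has a ground state for all $m>0$ once $\alpha$ is large, or whether this is an artifact of the approximation. The difficulty lies in the limit $m\to0$, which by scaling is the ultraviolet limit. The self-energy diverges there, and the particle spreads over the length
\begin{equation}\label{L}
L=(m\alpha^2)^{-1/7},
\end{equation}
as predicted by Lieb and Loss \cite{LL}; see also \cite{BH,F1}.

We answer the question affirmatively for every short range potential with $\int V<0$ (Theorem \ref{main}). The same theorem shows that small masses are bound at \emph{every} coupling $\alpha\neq0$, with
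\begin{equation}
E-E_V=m^{3/7+o(1)}\qquad(m\to0).
\end{equation}
Hence the phase diagram of the full model is not described by a critical mass: at small $\alpha$, as $m$ decreases, binding is first lost and then regained (Corollary \ref{reentrant}). For a fixed potential it is the dipole approximation which fails to bind at small $m$ (Theorem \ref{dipole}).

The mechanism is as follows. A light particle expels the magnetic field from a region of diameter about $L$, which we call the cavity, and it can travel only by taking the cavity along. Confining the cavity costs an energy $1/(\mass L^2)$, where $\mass$ is the effective mass. The potential, averaged over the cavity, gains $|\int V|/L^3$. To bind weak potentials one therefore needs
\begin{equation}\label{need}
\mass\gg L .
\end{equation}
The closest earlier work is that of Futakuchi \cite{F2}, who proved $\mass\ge L^{1-\epsilon}$ for every $\epsilon>0$, at fixed coupling, with a sharp cutoff and no potential. The exponent $1$ is what the volume of the cavity gives if nothing is known about its wall, and it falls just short of \eqref{need}. We show that the wall fills only a fraction $L^{-\kappa+o(1)}$ of that volume, for some $\kappa>0$. This gives \eqref{need} with a power to spare (Theorem \ref{effmass}), uniformly in a range of couplings large enough for the question of \cite{HSS}.

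As in \cite{F2}, which builds on \cite{LS}, we use a centre of the cavity as a position variable, and we exclude stray cavities by Agmon estimates. The proofs are different, and no result of \cite{F1,F2} is needed. The bound on the wall rests on a dichotomy. Outside the cavity the field acts on the particle like a collection of obstacles. A point surrounded by obstacles on many scales is not reached by the particle, and an operator inequality then prevents the field from being small there. The remaining obstacles form a porous set of small volume. This last step is in the spirit of Sznitman's enlargement of obstacles \cite{Sz} and of dimension bounds for mean porous sets \cite{KR}.

Section 2 introduces the model. Section 3 analyses the cavity, and Section 4 bounds the energy needed to localize the dressed particle. The main theorems are proved in Section 5, and Section 6 gives examples.

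\section{The Pauli-Fierz Hamiltonian}
We work in three dimensions with $\hbar=c=1$. The Hilbert space is $L^2(\RR^3)\otimes\mathscr F$, where $\mathscr F$ is the boson Fock space over $L^2(\RR^3)\oplus L^2(\RR^3)$. Put $\omega(k)=|k|$, $\hf=d\Gamma(\omega)$ and $\pf=d\Gamma(k)$, and let $e_1(k),e_2(k)$ be polarization vectors. For a real vector field $g$ define
\begin{align*}
\AAA(g)&=\sum_{j}\int(2\omega)^{-1/2}e_j(k)\cdot\big(\hat g(k)a^*(k,j)+\overline{\hat g(k)}a(k,j)\big)dk,\\
\Pi(g)&=i\sum_{j}\int(\omega/2)^{1/2}e_j(k)\cdot\big(\hat g(k)a^*(k,j)-\overline{\hat g(k)}a(k,j)\big)dk .
\end{align*}
For divergence free $g$ one has $[\AAA(f),\Pi(g)]=i(f,g)$. With $n_1,n_2,n_3$ the standard basis and $\varphi$ the charge distribution, the fields seen by the particle are $A_i(x)=\AAA(\varphi(\cdot-x)n_i)$ and $B=\curl A$. The Hamiltonians are
\begin{equation}
H=\frac1{2m}(p-\alpha A(x))^2+\hf,\qquad H_V=H+V(x),
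\end{equation}
defined as forms on $D(|p|)\cap D(\hf^{1/2})$. The sign of $\alpha$ is immaterial, so we take $\alpha>0$.

\begin{assumption}\label{cutoff}
Either $\vp$ is the sharp cutoff $(2\pi)^{-3/2}\one_{\{|k|\le\Lambda\}}$, or it is a real, rotation invariant Schwartz function with $\vp(0)\ne0$.
\end{assumption}

This assumption is in force throughout. Thus $\vp$ decreases rapidly, and $|\vp|$ is bounded below on some ball $|k|\le k_0$. The letters $c,C$ denote positive constants which may depend on $\vp$ but not on $m$ or $\alpha$.

\begin{assumption}\label{pot}
$V\in L^1(\RR^3)\cap L^\infty(\RR^3)$ is real, tends to zero at infinity, and $\int V<0$.
\end{assumption}

We write $E=\inf\sigma(H)$, $E_V=\inf\sigma(H_V)$ and $\EE(\Phi)=(\Phi,(H-E)\Phi)$. Let $H^R$ be the restriction of the form of $H$ to states vanishing for $|x|>R$, and $E^R=\inf\sigma(H^R)$. Then $E^R\downarrow E$ as $R\to\infty$. The fiber of $H$ at total momentum $P$ is
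\[
H(P)=\frac1{2m}(P-\pf-\alpha A(0))^2+\hf .
\]
With $E(P)=\inf\sigma(H(P))$, the effective mass is defined by
\[
\frac1{2\mass}=\limsup_{P\to0}\frac{E(P)-E(0)}{|P|^2}.
\]

\begin{proposition}\label{known}
For all $m$ and $\alpha$ the following hold.
\begin{itemize}
\item[(1)] Suppose that the negative part of $V$ is infinitesimally form bounded with respect to $-\Delta$ and vanishes at infinity. If $E_V<E$, then $H_V$ has a ground state. If $H_{\rm p}(m)$ has a negative eigenvalue, then $E_V<E$.
\item[(2)] $E(P)\ge E(0)=E$.
\item[(3)] $\|(e^{-tH}\Phi)(x)\|_{\mathscr F}\le(e^{t\Delta/2m}\|\Phi(\cdot)\|_{\mathscr F})(x)$.
\end{itemize}
\end{proposition}
\begin{proof}
For (1) see \cite[Theorems 2.1 and 3.1]{GLL}. They are written for the sharp cutoff, and it is noted there that a smooth rotation invariant cutoff may be used instead. For (2) see \cite{Hi07,LMS}, and for (3) see \cite{Hi97}.
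\end{proof}

We mostly use the representation $\mathscr F=L^2(\mathcal X,\mu)$, with $\mu$ Gaussian, in which the $\AAA(g)$ are multiplication operators and $A(\cdot)$ is almost surely smooth. There $(\Phi,\hf\Phi)=\frac12\int\|\gf\Phi\|^2d\mu$, where the gradient $\gf\AAA(g)\in L^2(\RR^3;\RR^3)$ is the transverse part of $g$. For a real function $f$ on $\RR^3\times\mathcal X$ put
\begin{equation}
\Gamma(f)=\frac1{2m}|\nabla_xf|^2+\frac12\|\gf f\|^2 .
\end{equation}
We call $f$ Lipschitz if it is weakly differentiable and $\Gamma(f)$ is bounded. A bounded Lipschitz function $\chi$ preserves the form domain, and the IMS formula reads
\begin{equation}\label{IMS}
\EE(\chi\Phi)={\rm Re}\,(\chi^2\Phi,(H-E)\Phi)+(\Phi,\Gamma(\chi)\Phi).
\end{equation}
Note that the factor $1/m$ is absent from $\Gamma(\chi)$ if $\chi$ depends only on the field.

\section{The cavity}
\subsection{Energy bounds}
Let $L$ be given by \eqref{L}, so that $1/(mL^2)=\alpha^2L^5$. The first bound is due to Lieb and Loss \cite{LL}. We include a proof for our cutoffs.

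\begin{lemma}\label{self}
If $L\ge1$, then $E\le C\alpha^2L^5$.
\end{lemma}
\begin{proof}
Let $u(x)=L^{-3/2}u_0(x/L)$ with $u_0\in C_0^\infty$ real and normalized. On divergence free fields consider $Kg=\alpha m^{-1/2}u\,(\varphi*g)$. Let $w_n$ be its non-zero singular values and $f_n$ corresponding real orthonormal eigenvectors of $K^*K$. The trace norm of $u(x)\vp(p)$ is at most $C\|u\|_{\ell^1(L^2)}\|\vp\|_{\ell^1(L^2)}$, where $\ell^1(L^2)$ is the sum of the $L^2$ norms over unit cubes \cite[Theorem 4.5]{Si}. Hence
\[
\sum_nw_n\le C\alpha m^{-1/2}L^{3/2}=C\alpha^2L^5 .
\]
As $u$ is real, the energy of $u\otimes\Phi$ is $\|\nabla u\|^2/2m+(\Phi,(\hf+\frac12\sum w_n^2\AAA(f_n)^2)\Phi)$. Take $\Phi$ proportional to $\exp(-\frac12\sum_{n\le N}w_n\AAA(f_n)^2)$. In the Gaussian measure $|\Phi|^2\mu$ the variance of $\AAA(f_n)$ is at most its vacuum value, and for $n\le N$ it is also at most $1/(2w_n)$. Moreover $(\Phi,\hf\Phi)=\frac12\sum_{n\le N}w_n^2\|\AAA(f_n)\Phi\|^2$. Letting $N\to\infty$ gives $E\le\|\nabla u\|^2/2m+\frac12\sum w_n$.
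\end{proof}

A \emph{test field} is a real, non-zero, divergence free field $g$ such that $\hat g$ is bounded and has compact support. In the next inequality the exact energy $E$ is subtracted, and the mass enters only where the particle meets $\varphi*g$.

\begin{lemma}\label{electric}
Let $g$ be a test field, $G=\varphi*g$ and $d>0$. Then, as forms,
\begin{equation}
H-E\ge\frac{\Pi(g)^2-d^2}{2\|g\|^2}-\frac1{8d^2}\Big(\|\omega\hat g\|^2+\frac{\alpha^2}m|G(x)|^2\Big).
\end{equation}
The same holds for $H^R-E^R$.
\end{lemma}
\begin{proof}
Write $\Pi=\Pi(g)$. Conjugation by $e^{is\AAA(g)}$ leaves $p-\alpha A(x)$ unchanged and turns $\hf$ into $\hf-s\Pi+s^2\|g\|^2/2$. After rescaling $s$ we get
\begin{equation}\label{shift}
H-E\ge\frac{\Pi^2-(\Pi-s)^2}{2\|g\|^2},\qquad s\in\RR .
\end{equation}
Let $f>0$ be such that $f^2$ is the centred Gaussian density of variance $d^2$. Then $|\hat f|^2$ is the one of variance $1/(4d^2)$. Plancherel's theorem in the form domain gives
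\[
\int\EE(f(\Pi-s)\Phi)\,ds=\int|\hat f(\tau)|^2\EE(e^{i\tau\Pi}\Phi)\,d\tau .
\]
Since $e^{i\tau\Pi}$ translates the field by $\tau g$, the function $\EE(e^{i\tau\Pi}\Phi)$ is a quadratic polynomial in $\tau$, with leading coefficient $\frac12(\Phi,(\|\omega\hat g\|^2+\alpha^2|G(x)|^2/m)\Phi)$. This evaluates the right side. By \eqref{shift} the left side is at least $(\Phi,(\Pi^2-d^2)\Phi)/2\|g\|^2$. None of the operators used changes the support in $x$, so the argument applies to $H^R$ as well.
\end{proof}

\begin{lemma}\label{hardy}
\begin{itemize}
\item[(1)] For every bounded measurable $D\subset\RR^3$, $\ \hf\ge c\int_D|B(y)|^{-2}dy-C|D|$.
\item[(2)] For all $y$ and $n$, $\ H-E\ge c|B(y)|^{-2}-C-C_n\alpha^2m^{-1}(1+|x-y|)^{-n}$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a real radial $h$ with $\hat h\in C_0^\infty(|k|<k_0)$ and $\Delta h(0)=-3/2$. The Schwartz fields $G^j=\curl(hn_j)$ satisfy $\curl G^j(0)=n_j$, and $G^j=\varphi*g^j$ with test fields $g^j$. With $g^j_y=g^j(\cdot-y)$ we have $[B_i(y),\Pi(g_y^j)]=i\delta_{ij}$, in Weyl form. The Stone-von Neumann theorem and Hardy's inequality in $\RR^3$ give
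\[
\sum_{j=1}^3\Pi(g^j_y)^2\ge\tfrac14|B(y)|^{-2}.
\]
Now (2) follows from Lemma \ref{electric} with $d=1$. For (1) write $\Pi(g^j_y)=a^*(f_y)+a(f_y)$. Then $\Pi(g_y^j)^2\le4a^*(f_y)a(f_y)+C$, and by Plancherel's theorem $\int a^*(f_y)a(f_y)dy\le Cd\Gamma(\omega|\hat g^j|^2)\le C\hf$.
\end{proof}

\subsection{Negligible events}
From here to the end of Section 4.1 we fix $\alpha_0>0$ and $0<\epsilon\le1/100$, and we assume
\begin{equation}\label{regime}
\alpha_0\le\alpha\le L^{14},\qquad L\text{ sufficiently large}.
\end{equation}
Constants may now depend on $\alpha_0$ and $\epsilon$. We put $\ell=L^\epsilon$ and note that $1/m\le L^{35}$.

Choose a normalized $\psi$ with $\|(H(0)-E)\psi\|\le\delta\le e^{-L}$. No constant will depend on $\delta$ or $\psi$. Set
\[
\Psi(x)=e^{-ix\cdot\pf}\psi,\qquad d\nu=|\Psi|^2dx\,d\mu .
\]
The measure $\nu$ is invariant under joint translations of particle and field, and $\nu(x\in D)=|D|$. The function $\Psi$ is locally in the form domain, and $(H-E)\Psi(x)=e^{-ix\cdot\pf}(H(0)-E)\psi$ weakly. So \eqref{IMS} gives, for bounded Lipschitz $\chi$ with compact support in $x$,
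\begin{equation}\label{loc}
\EE(\chi\Psi)\le\int\Gamma(\chi)\,d\nu+\delta\int\|\chi(x,\cdot)\|_\infty^2\,dx .
\end{equation}

An event $\NN\subset\RR^3\times\mathcal X$, depending on the parameters, is \emph{negligible} if
\[
\nu(\NN,\,|x|\le L^N)\le C_{N,K}L^{-K}\qquad\text{for all }N,K .
\]
For families of events the constants will be uniform. Unions of polynomially many such events, and their translates by polynomially large vectors, are again negligible. The next lemma is a form of Agmon's estimate.

\begin{lemma}\label{agmon}
Let $f$ be Lipschitz, $\NN$ an event and $a\ge1$. Suppose that
\begin{itemize}
\item[(i)] $\EE(\Phi)\ge a\|\Phi\|^2-L^{100}\|\one_\NN\Phi\|^2$ whenever $\Phi$ vanishes on $\{f\le0\}$;
\item[(ii)] $\Gamma(f)\le Ca/\ell+L^{100}\one_\NN$ on $\{0<f<1\}$.
\end{itemize}
Then for all $K$ and all $N\ge20$,
\[
\nu(f\ge1,\,|x|\le L^N)\le C_{N,K}\big(L^{-K}+L^{100}\nu(\NN,\,|x|\le2L^N)\big).
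\]
In particular $\{f\ge1\}$ is negligible if $\NN$ is.
\end{lemma}
\begin{proof}
The function $\tilde f=\min(f,2-|x|/L^N)$ also satisfies (i) and (ii). Write $[t]=\min(1,\max(0,t))$. Fix $n$, and put $p_0=\nu(\tilde f>0)\le CL^{3N}$ and $p_i=\nu(\tilde f\ge i/n)$ for $1\le i\le n$. Applying (i) and \eqref{loc} to $\chi=[n\tilde f-i]$ gives
\[
p_{i+1}\le Cn^2\ell^{-1}p_i+Cn^2L^{100}\nu(\NN,\,|x|\le2L^N)+C\delta L^{3N}.
\]
Iterate, with $n>(3N+K)/\epsilon$.
\end{proof}

A \emph{cell} is a cube $Q$ of side $\ell$ with centre $y_Q\in\ell\mathbb Z^3$, and $Q_0$ is the cell at the origin. For a cube $T$, we denote by $3T$ the concentric cube of three times the side. The field strength in a cell is measured by
\[
\beta_Q=\ell^{-3/2}\|B\|_{L^2(Q)} .
\]
We have $\gf\beta_Q=\ell^{-3/2}\varphi*\curl(\one_QB)/\|B\|_{L^2(Q)}$. The cells are disjoint and $|k|\vp$ is bounded, so for real numbers $c_Q$
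\begin{equation}\label{grad}
\Big\|\sum_Qc_Q\gf\beta_Q\Big\|^2\le C\ell^{-3}\sum_Qc_Q^2 .
\end{equation}
In particular $\Gamma(f)\le C\ell^{-3}$ for every $f$ formed from finitely many $\beta_Q$ by taking maxima and minima.

Average Lemma \ref{hardy} (2) over $y\in Q$, with $n$ large, and use Jensen's inequality. We find a constant $t_0>0$ such that, for $0<s\le2t_0$ and all $\Phi$ vanishing on $\{\beta_Q\ge s\}$,
\begin{equation}\label{hole}
\EE(\Phi)\ge cs^{-2}\|\Phi\|^2-L^{100}\|\one_{3Q}(x)\Phi\|^2,\qquad cs^{-2}\ge1 .
\end{equation}
Thus a weak field costs energy unless the particle is nearby.

\subsection{The size of the cavity}
For a fixed field configuration and a cube $T$ of side $r$, let $\lambda(T)$ be the lowest Neumann eigenvalue of $(p-\alpha A)^2$ on $T$. Let $0\le w\le1$ be a function with mean $\bar w$ on $T$. The Poincar\'e inequality for $|u|$ and the bound $|\nabla|u||\le|(p-\alpha A)u|$ give
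\begin{equation}\label{poin}
\bar w\int_T|u|^2\le C\int_T\big(w|u|^2+r^2|(p-\alpha A)u|^2\big).
\end{equation}
If $T$ is divided into equal cubes $T'$, we may take $w=\min(1,r^2\lambda(T'))$ on $T'$. This yields, with an absolute constant $c_*>0$,
\begin{equation}\label{rec}
r^2\lambda(T)\ge c_*\avg_{T'}\min(1,r^2\lambda(T')).
\end{equation}

Fix an integer $n_0\ge80/\epsilon$, and let $\Xi$ be the Sobolev norm of $B$ of order $n_0+2$ on the ball $|y|<L^2$. We call the field \emph{regular} if $\Xi<L^{25}$. We have $\Xi^2\le CL^6(\hf+1)$, $\Gamma(\Xi)\le C$ and $E\le CL^{33}$. Hence Lemma \ref{agmon}, with $f=2\Xi/L^{25}-1$ and $a=L^{40}$, shows that irregular fields are negligible. All cubes to which we apply the next lemma lie in $|y|\le L^2/2$.

\begin{lemma}\label{obstacle}
If the field is regular and $\beta_Q\ge1/(\alpha L)$, then $\lambda(Q)\ge c\ell^{-8}\min(1,\alpha^2\beta_Q^2)$.
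\end{lemma}
\begin{proof}
Let $b=\max_Q|B|\ge\beta_Q\ge L^{-15}$. The derivatives of $B$ of order $n_0$ are bounded by $CL^{25}$. By interpolation, on $Q$,
\[
|\nabla B|\le Cb\big(1+(L^{25}/b)^{1/n_0}\big)\le Cb\ell^{1/2}.
\]
So there are a unit vector $e$ and a cube $Q'\subset Q$ of side $1/\ell$ on which $b/2\le B\cdot e\le b$. Let $r=\min(1/(4\ell),(\alpha b)^{-1/2})$, and let $Q''$ be the cube concentric with $Q'$ of half the side. Consider the circles of radius $r$ and normal $e$ with centre in $Q''$. The flux of $\alpha B$ through such a circle lies between $\pi\alpha br^2/2$ and $\pi$. The tangential part of $(p-\alpha A)^2$ on the circle is therefore at least $(\alpha br/4)^2$. Integrating over the centre gives
\[
\int_Q|(p-\alpha A)u|^2\ge(\alpha br/4)^2\int_Qw|u|^2
\]
with $0\le w\le1$ and $\bar w=\ell^{-6}/8$. Since $(\alpha br)^2\ge c\ell^{-2}\min(1,\alpha^2b^2)$, the claim follows from \eqref{poin}.
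\end{proof}

Put
\[
\rho=\ell^{15}L,\qquad N_0=\tfrac14L^3\ell^{-6}.
\]

\begin{proposition}\label{size}
The following events are negligible.
\begin{itemize}
\item[(1)] $x\in Q_0$, and at most $N_0$ cells satisfy $|x-y_Q|<\rho$ and $\beta_Q\le t_0/2$.
\item[(2)] $\beta_Q\le t_0$ and $|x-y_Q|\ge\rho$, for a given cell with $|y_Q|\le L^2$.
\end{itemize}
\end{proposition}
\begin{proof}
Group the cells into cubic \emph{blocks} $T$ of side $L_1=\ell\lfloor L/\ell^2\rfloor$. Let $b_T$ be the largest $t$ such that $\beta_Q\ge t$ for at least half of the cells of $T$. Then also $\beta_Q\le b_T$ for at least half of them, and $\Gamma(b_T)\le C\ell^{-3}$. Put
\[
t_1=\frac{\ell^5}{\alpha L},\qquad b(D)=\min\{b_T:\dist(T,D)\le L\}.
\]

\emph{Step 1. For $D\subset\{|y|\le L^{3/2}\}$ the event $\{x\in D,\ b(D)\ge2t_1\}$ is negligible.}
If the field is regular and $b_T\ge t_1$, then Lemma \ref{obstacle} and \eqref{rec} give $\lambda(T)\ge c\ell^2/L^2$. Apply Lemma \ref{agmon} to
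\[
f=\min\big(b(D)/t_1-1,\ 1-\dist(x,D)/L\big),
\]
with $\NN$ the set of irregular fields. By Neumann bracketing, $\hf\ge0$ and Lemma \ref{self}, condition (i) holds with $a=c\ell^2\alpha^2L^5$. Condition (ii) holds because $\Gamma(f)\le C\alpha^2L^5$.

Taking $D=Q_0$ proves (1). Indeed, a block with $b_T<2t_1$ contains at least $\frac12(L_1/\ell)^3>N_0$ cells with $\beta_Q<2t_1\le t_0/2$.

\emph{Step 2. Let $J=\lceil\ell^{14}\rceil$. The event that at least $J$ blocks in the ball $|y|\le L^{3/2}$ have $b_T\le4t_1$ is negligible.}
Let $b^{(J)}$ be the $J$-th smallest $b_T$ in this ball, and $f=2-b^{(J)}/(4t_1)$. Where $f>0$, the integral of $|B|^{-2}$ over the ball is at least $cJL_1^3t_1^{-2}\ge c\ell\alpha^2L^5$. By Lemmas \ref{hardy} (1) and \ref{self}, condition (i) holds with $a=c\ell\alpha^2L^5$ and $\NN=\emptyset$. Also $\Gamma(f)\le C\alpha^2L^2$, so Lemma \ref{agmon} applies.

\emph{Step 3. Let $D_r=\{r\le|y|\le r+1\}$ with $10L\le r\le10JL$. If $t\ge4t_1$ and $0<s\le\min(\ell t,t_0)$, then the event
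\[
\{b(D_r)\ge t,\ \beta_{Q_0}\le s,\ |x|\ge r+1\}
\]
is negligible.}
Take
\[
f=\min\big(2b(D_r)/t-1,\ 2-\beta_{Q_0}/s,\ |x|-r\big),\qquad\NN=\{x\in D_r,\ b(D_r)\ge2t_1\}.
\]
By Step 1, $\NN$ is negligible. By \eqref{hole}, condition (i) holds with $a=cs^{-2}$. On $\{0<f<1\}$ the third entry of the minimum can be the smallest only on $\NN$. Hence, on this set,
\[
\Gamma(f)\le C\ell^{-3}(t^{-2}+s^{-2})+m^{-1}\one_\NN\le Ca/\ell+L^{100}\one_\NN ,
\]
and Lemma \ref{agmon} applies.

\emph{Step 4.} Let $S(s,R)$ be the statement that $\{\beta_{Q_0}\le s,\ |x|\ge R\}$ is negligible. By translation invariance it implies the corresponding statement for all cells with $|y_Q|\le L^2$.

No block is within distance $L$ of two of the $J$ shells $D_{10iL}$, $1\le i\le J$. By Step 2, outside a negligible event one of these shells has $b(D_r)>4t_1$. So Step 3 gives $S(4t_1,11JL)$.

Next suppose that $S(t,R)$ holds with $t\ge4t_1$. The cells which enter $b(D_{10L})$ lie within distance $12L$ of the origin. Hence, outside a negligible event, $|x|\ge R+12L$ implies $b(D_{10L})\ge t$. By Step 3, $S(\min(\ell t,t_0),R+12L)$ holds. Since $t_1\ge L^{-15}$, at most $1+15/\epsilon$ repetitions lead to $S(t_0,\rho)$. This proves (2).
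\end{proof}

\subsection{The wall of the cavity}
Let $\mathcal W$ be the number of cells with $|y_Q|\le2\rho$ and $t_0/2\le\beta_Q\le t_0$. The trivial bound is $\mathcal W\le C(\rho/\ell)^3$. We improve it by a power of $L$ which does not depend on $\epsilon$.

\begin{proposition}\label{wall}
There is an absolute constant $\kappa\in(0,1)$ such that
\[
\ell^{-3}\int_{\{x\in Q_0\}}\mathcal W\,d\nu\le C\ell^7L^{-\kappa}(\rho/\ell)^3 .
\]
\end{proposition}
\begin{proof}
Let $M\ge12$ be a multiple of $3$ with $c_*M^2\ge2$. It will be fixed in Step 2 as an absolute constant. Cells are the cubes of level $0$. A cube of level $k$ has side $r_k=\ell M^k$ and is the union of $M^3$ cubes of level $k-1$, its children. Let $n$ be the largest level with $r_n\le L^{1/2}$. Then $n\ge\log L/(3\log M)$ and $2^n\le L$. A cell $Q$ has ancestors $Q=T_0\subset T_1\subset\dots\subset T_n$.

For $t>0$ define recursively, the average being over the children of $T$,
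\begin{equation}\label{theta}
\theta_t(Q)=\ell^{-7}\one_{\{\beta_Q\ge t\}},\qquad\theta_t(T)=\min\Big(1,\ 2\avg_{T'}\theta_t(T')\Big).
\end{equation}
We use three notions.
\begin{itemize}
\item A cube is \emph{$t$-opaque} if $\theta_t(T')\ge1/2$ for all its children $T'$.
\item A level $k\ge1$ is \emph{central} for $Q$ if $T_{k-1}$ lies in the cube concentric with $T_k$ of side $r_k/3$. This does not depend on the field.
\item $Q$ is \emph{$t$-screened} if $T_k$ is $t$-opaque for at least $n/100$ central levels $k$.
\end{itemize}
The first and third properties persist when $t$ is lowered.

\emph{Step 1. Few cells with $\beta_Q\ge t$ are unscreened.}
Let $q=1-1/(2M^3)$. By \eqref{theta} we always have $\avg\theta_t(T')\le\theta_t(T)$. If $T$ is not $t$-opaque, then
\[
\avg_{T'}\theta_t(T')\le q\,\theta_t(T).
\]
Indeed, if $\theta_t(T)<1$ the average equals $\theta_t(T)/2$. Otherwise we use that one child has $\theta_t<1/2$ and all have $\theta_t\le1$.

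Choose a cell $Q$ uniformly in a fixed cube of level $n$, and let $I(Q)$ be the number of ancestors $T_1,\dots,T_n$ which are not $t$-opaque. By induction over the levels, the mean of $\theta_t(Q)q^{-I(Q)}$ is at most $1$. So the fraction of cells with $\beta_Q\ge t$ and $I(Q)>n/100$ is at most $\ell^7q^{n/100}$.

The levels are central independently, each with probability $1/27$. By Hoeffding's inequality, the fraction of cells with fewer than $n/50$ central levels is at most $e^{-n/2000}$. Thus, for every field configuration and every cube of level $n$, the fraction of cells which have $\beta_Q\ge t$ and are not $t$-screened is at most
\begin{equation}\label{count}
2\ell^7L^{-\kappa},\qquad\kappa=(600M^3\log M)^{-1}.
\end{equation}

\emph{Step 2. The particle does not reach a screened cell.}
Let the field be regular and $t\ge t_0/8$. We claim that $r_k^2\lambda(T)\ge\frac12c_*\theta_t(T)$ for cubes of level $k$. For $k=0$ this follows from Lemma \ref{obstacle}. The induction step is \eqref{rec}: since $c_*M^2\ge2$,
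\[
r_k^2\lambda(T)\ge c_*\avg_{T'}\min\big(1,\tfrac12c_*M^2\theta_t(T')\big)\ge c_*\avg_{T'}\theta_t(T')\ge\tfrac12c_*\theta_t(T).
\]
By Neumann bracketing it follows that
\begin{equation}\label{opaque}
\lambda(T)\ge\frac{c_*}{4r_{k-1}^2}\quad\text{if $T$ is a $t$-opaque cube of level $k$.}
\end{equation}

Fix a cell with $|y_Q|\le2\rho$ and a set $\GG$ of at least $n/100$ levels which are central for $Q$. Let $\tau_\GG$ be the largest $t$ such that $T_k$ is $t$-opaque for all $k\in\GG$. We discard $\GG$ if this never happens, and $Q$ if no $\GG$ remains. The condition is monotone in the set $\{Q':\beta_{Q'}\ge t\}$. Hence $\tau_\GG$ is a maximum of minima of the $\beta_{Q'}$, and $\Gamma(\tau_\GG)\le C\ell^{-3}$.

Put $w=(32/c_*)^{1/2}$ and $j_*=|\GG|\lfloor M/(4w)\rfloor$. For $k\in\GG$ the distance from $3T_{k-1}$ to the complement of $T_k$ is at least $Mr_{k-1}/4$. We can therefore choose cubes
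\[
D_0\supset D_1\supset\dots\supset D_{j_*}=3Q
\]
such that for each $i<j_*$ there is $k\in\GG$ with $D_i\subset T_k$ and $\dist(D_{i+1},D_i^c)\ge wr_{k-1}$. Set
\[
U_i=\{x\in D_i,\ \tau_\GG\ge(1+i/j_*)\,t_0/8\}.
\]
Write $r=r_{k-1}$ for the length belonging to $i$. Taking the minimum of a cutoff in $x$ and a cutoff in $\tau_\GG$, we get a function $0\le\chi\le1$ which equals $1$ on $U_{i+1}$, vanishes outside $U_i$, and satisfies
\[
\Gamma(\chi)\le\Big(\frac1{2mw^2r^2}+Cj_*^2\ell^{-3}\Big)\one_{U_i}\le\frac{c_*}{32mr^2}\one_{U_i}.
\]
Here we used $j_*\le C\log L$ and $1/(mr^2)\ge\alpha^2L^6$. The latter bound also gives $E\le c_*/(16mr^2)$. So \eqref{opaque} implies, for every $K$,
\[
\EE(\chi\Psi)\ge\frac{c_*}{16mr^2}\|\chi\Psi\|^2-C_KL^{-K},
\]
where the error comes from irregular fields. Together with \eqref{loc} this gives $\nu(U_{i+1})\le\frac12\nu(U_i)+C_KL^{-K}$. Now $\nu(U_0)\le L^{3/2}$ and
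\[
j_*\ge\frac{\lfloor M/(4w)\rfloor}{300\log M}\log L .
\]
We fix $M$ so large that $2^{-j_*}\le L^{-202}$. Then $\nu(U_{j_*})\le CL^{-200}$.

Let $\tau_Q=\max_\GG\tau_\GG$, so that $Q$ is $t$-screened exactly when $\tau_Q\ge t$. Summing over the at most $2^n\le L$ sets $\GG$ we obtain
\begin{equation}\label{reach}
\nu(x\in3Q,\ \tau_Q\ge t_0/4)\le CL^{-199}.
\end{equation}

\emph{Step 3. The field in a screened cell is not weak.}
Apply Lemma \ref{agmon} to $f=\min(4\tau_Q/t_0-1,\ 2-\beta_Q/t_0)$, with $\NN$ the event in \eqref{reach}. Condition (i) holds with $a=1$ by \eqref{hole}, and $\Gamma(f)\le C\ell^{-3}$. Hence
\[
\nu(x\in Q_0,\ \tau_Q\ge t_0/2,\ \beta_Q\le t_0)\le CL^{-99}.
\]
Thus the $(t_0/2)$-screened cells contribute at most $CL^{-90}$ to the integral of $\mathcal W$. The other cells counted by $\mathcal W$ are bounded by \eqref{count} with $t=t_0/2$.
\end{proof}

\section{Localization of the dressed particle}
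\subsection{The case of small mass}
\begin{proposition}\label{small}
Assume \eqref{regime}, and let $\gamma=\ell^{88}L^{-1-\kappa}$. Then
\[
E^{3\rho}-E\le C\gamma\rho^{-2},\qquad E(P)-E(0)\le C\gamma|P|^2\quad(P\in\RR^3).
\]
\end{proposition}
\begin{proof}
With the notation $[t]=\min(1,\max(0,t))$, give each cell the weight
\[
w_Q=[2-2\beta_Q/t_0]\,[2-|x-y_Q|/\rho],
\]
and define the centre of the cavity by
\[
Y=x+\frac{\sum_Qw_Q(y_Q-x)}{\max(N_0,\sum_Qw_Q)} .
\]
Then $|Y-x|\le2\rho$, and $\Gamma(Y):=\sum_i\Gamma(Y_i)\le L^{100}$ everywhere.

Let $x\in Q_0$. By Proposition \ref{size}, outside a negligible event we have $\sum w_Q>N_0$, and all cells with $\rho\le|x-y_Q|\le3\rho$ have $\beta_Q>t_0$. Near such a value of $x$ and of the $\beta_Q$, one has $Y=\sum w_Qy_Q/\sum w_Q$ with weights that do not depend on $x$. So $\nabla_xY=0$, and only the cells of the wall contribute to $\gf Y$. By \eqref{grad},
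\[
\Gamma(Y)\le C\rho^2N_0^{-2}\ell^{-3}\,\mathcal W .
\]
Proposition \ref{wall} now gives
\begin{equation}\label{gam}
\ell^{-3}\int_{\{x\in Q_0\}}\Gamma(Y)\,d\nu\le C\rho^5\ell^{13}L^{-6-\kappa}=C\gamma .
\end{equation}

The function $Y-x$ is invariant under joint translations by $\ell\mathbb Z^3$. Let $Z$ be the average of $Y$ over all shifts of the grid of cells. Then $|Z-x|\le2\rho$, and $\zeta=Z-x$ is invariant under all translations. By convexity and \eqref{gam}, the integral of $\Gamma(Z)$ with respect to $\nu$, per unit volume, is at most $C\gamma$.

Use as coordinates $x$ and the field seen from the particle. Then $\nu=dx\otimes|\psi|^2\mu$, and $\zeta$ and $\Gamma(Z)$ do not depend on $x$. For real $u\in C_0^\infty(|z|<\rho)$, integrating first over $x$ and using \eqref{loc} gives
\[
\|u(Z)\Psi\|=\|u\|,\qquad\EE(u(Z)\Psi)\le C\gamma\|\nabla u\|^2+C\delta\rho^3\|u\|_\infty^2 .
\]
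This state vanishes for $|x|>3\rho$. Choosing $u$ on the scale $\rho$ and letting $\delta\to0$ proves the first bound.

The energy per unit volume of $e^{\pm iP\cdot Z}\Psi$ is the expectation of $H(\pm P)$ in $e^{\pm iP\cdot\zeta}\psi$. In the average of these two energies the terms linear in $P$ cancel. What remains is $(\psi,H(0)\psi)$ plus the mean of $\Gamma(P\cdot Z)$. As $E(P)=E(-P)$, we get $E(P)\le E+\delta+C\gamma|P|^2$. Let $\delta\to0$.
\end{proof}

\subsection{The case of large coupling}
In the complementary range $\alpha\ge L^{14}$ we locate the particle through its electric field.

\begin{proposition}\label{large}
If $\alpha$ is sufficiently large and $m\ge\alpha^{-5/2}$, then $E^R-E\le C/(\alpha^2R)$ for all $R\ge\alpha^{3/4}$.
\end{proposition}
\begin{proof}
It suffices to show that
\begin{equation}\label{dyadic}
E^{R/2}\le E^R+\frac C{\alpha^2R},\qquad R\ge\alpha^{3/4},
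\end{equation}
and to sum over the radii $2R,4R,\dots$.

Choose divergence free $F^j\in C_0^\infty$ with $F^j=n_j$ on the unit ball. Let $G^j$ be the part of $F^j(\cdot/R)$ with momenta $|k|\le k_0$. Then $G^j=\varphi*g^j$ with test fields $g^j$, and
\[
cR^3\le\|g^j\|^2\le CR^3,\qquad\|\omega\hat g^j\|^2\le CR,\qquad|G^j(x)-n_j|\le CR^{-3}\quad(|x|\le R).
\]
Put $W_j=\Pi(g^j)/\alpha$. We work in the representation in which the $\Pi(g)$ are diagonal. Since $[p-\alpha A(x),W_j]=-iG^j(x)$, the IMS formula holds for functions $\chi(x,W)$, with $\Gamma$ replaced by
\[
\Gamma'(\chi)=\frac1{2m}\Big|\nabla_x\chi+\sum_jG^j(x)\,\partial_{W_j}\chi\Big|^2+\frac1{2\alpha^2}\Big\|\sum_j\omega\hat g^j\,\partial_{W_j}\chi\Big\|^2 .
\]
Let $a=\alpha^2/R$. Our hypotheses imply
\begin{equation}\label{ratio}
\frac1{mR^2}+\frac1{\alpha^2R}\le2\alpha^{-1/4}a .
\end{equation}
Apply Lemma \ref{electric} to the $g^j$, with $d$ a small multiple of $\alpha R$. By \eqref{ratio}, $H^R-E^R\ge ca$ on states supported in $|W|\ge R/16$. Also by \eqref{ratio}, a fixed Lipschitz function $\chi$ of $|W|/R$ has $\Gamma'(\chi)\le C\alpha^{-1/4}a$.

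Let $\Phi$ be normalized with $\|(H^R-E^R)\Phi\|\le\delta$. We argue as in Lemma \ref{agmon}, with $15$ nested cutoffs between $R/16$ and $R/8$. For $\delta$ small enough this gives
\[
\|\one_{\{|W|\ge R/8\}}\Phi\|^2\le C\alpha^{-15/4}.
\]
Multiply $\Phi$ by one more cutoff, equal to $1$ for $|W|\le R/8$ and to $0$ for $|W|\ge R/4$, and normalize. The resulting state $\Phi'$ has energy at most $E^R+C\alpha^{-4}a=E^R+C/(\alpha^2R)$.

Finally use the partition of unity $\chi_z=u(x-W-z)$, $z\in\RR^3$. Here $u$ is real, normalized in $L^2$, supported in the ball of radius $R/4$, and $\|\nabla u\|\le C/R$. In $\Gamma'(\chi_z)$ the derivatives in $x$ and $W$ cancel up to the error $G^j-n_j$. Hence, for $|x|\le R$,
\[
\int\Gamma'(\chi_z)\,dz\le\frac C{mR^8}+\frac C{\alpha^2R}\le\frac C{\alpha^2R}.
\]
So for some $z$ the state $\chi_z\Phi'$ is non-zero and, after normalization, has energy at most $E^R+C/(\alpha^2R)$. It is supported in $|x-z|\le R/2$. Translating it proves \eqref{dyadic}.
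\end{proof}

\section{Existence and absence of a ground state}
We first average over translations, as in \cite[Section 3]{GLL}.

\begin{lemma}\label{average}
Suppose Assumption \ref{pot}. For all $R$ larger than a constant depending only on $V$,
\[
E_V\le E^R-\frac{|\int V|}{72\pi R^3}.
\]
\end{lemma}
\begin{proof}
Take a normalized state supported in $|x|\le R$. Its translates by $z$, $|z|\le3R$, all have the same expectation of $H$. The average over $z$ of the expectation of $V$ is $(36\pi R^3)^{-1}\int Vh$, where $0\le h\le1$ and $h=1$ on $|x|\le2R$. For large $R$ we have $\int Vh\le\frac12\int V$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose Assumptions \ref{cutoff} and \ref{pot}.
\begin{itemize}
\item[(1)] There is $\alpha_+$ such that, for all $|\alpha|>\alpha_+$ and all $m>0$, $E_V<E$ and $H_V$ has a ground state.
\item[(2)] For every $\alpha_0>0$ there is $m_0>0$ such that, for all $|\alpha|\ge\alpha_0$ and all $0<m<m_0$, $E_V<E$ and $H_V$ has a ground state.
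\item[(3)] Fix $\alpha\ne0$. There is $C'$ such that, for every $\epsilon'>0$ and all sufficiently small $m$,
\[
m^{3/7+\epsilon'}\le E-E_V\le C'm^{3/7}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{known} (1), only the inequalities need proof. Let $\epsilon\le\kappa/200$. In the range \eqref{regime}, Proposition \ref{small} gives
\[
\rho^3(E^{3\rho}-E)\le C\ell^{103}L^{-\kappa},
\]
which tends to zero as $L\to\infty$. So Lemma \ref{average} shows that, for $L$ large and uniformly in $\alpha_0\le\alpha\le L^{14}$,
\begin{equation}\label{bind}
E-E_V\ge c\,\Big|\int V\Big|\,L^{-3-45\epsilon}.
\end{equation}

To prove (1), let $\alpha$ be large. If $m<\alpha^{-5/2}$, then $L^{14}>\alpha$. So $L$ is large and \eqref{bind} applies with $\alpha_0=1$. If $m\ge\alpha^{-5/2}$, take $R=\alpha^{3/4}$. Proposition \ref{large} gives $R^3(E^R-E)\le C\alpha^{-1/2}$, and Lemma \ref{average} gives $E_V<E$.

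For (2) it remains to treat $\alpha_0\le\alpha\le\alpha_+$. There $L\to\infty$ uniformly as $m\to0$, and \eqref{bind} applies. The lower bound in (3) is also \eqref{bind}, because $\epsilon$ may be taken arbitrarily small.

For the upper bound let $E_*=C\alpha^2L^5\ge E$, and let $F$ be the spectral projection of $H$ for $[0,2E_*]$. Proposition \ref{known} (3) with $t=1/E_*$ shows that
\[
\sup_x\|(F\Phi)(x)\|_{\mathscr F}^2\le C(mE_*)^{3/2}\|\Phi\|^2=CL^{-3}\|\Phi\|^2 .
\]
With $F^\perp=1-F$ it follows that
\[
|V|\le2F|V|F+2F^\perp|V|F^\perp\le CL^{-3}\|V\|_1+2\|V\|_\infty F^\perp .
\]
Since $H-E\ge E_*F^\perp$ and $E_*\to\infty$, we get $E-E_V\le CL^{-3}\|V\|_1$ for small $m$.
\end{proof}

\begin{corollary}\label{reentrant}
Let $\vp\in C_0^\infty$ satisfy Assumption \ref{cutoff}. Let $V\le0$ be continuous, compactly supported and non-zero, and let $0<m_1<m_{\rm c}$. For every sufficiently small $\alpha\ne0$ there is $m_0\in(0,m_1)$ such that $V$ binds for $m<m_0$ and for $m>m_{\rm c}$, but not for $m=m_1$.
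\end{corollary}
\begin{proof}
Binding follows from Theorem \ref{main} (2) and Proposition \ref{known} (1). At fixed mass, consider the smallest strength $\lambda$ beyond which $H_{\lambda V}$ always has a ground state. Benguria and Vugalter \cite[Theorem 2.1]{BV} prove that it converges to the Schr\"odinger threshold as $\alpha\to0$. For $m=m_1$ that threshold exceeds $1$. So for small $\alpha$ there is $\lambda>1$ such that $H_{\lambda V}$ has no ground state. Proposition \ref{known} (1) then gives $E_V\ge E_{\lambda V}\ge E$.
\end{proof}

The second bound in Proposition \ref{small} bears on mass renormalization, the problem posed in \cite{HS05}. The exponent below was previously known to be at least $8/7-\epsilon$ for every $\epsilon>0$ \cite{F2}.

\begin{theorem}\label{effmass}
There is an absolute constant $\eta>0$ with the following property. Let the cutoff be $\vp(k/\Lambda)$, with $\vp$ as in Assumption \ref{cutoff}, and fix $\alpha\ne0$. Then for all sufficiently large $\Lambda/m$,
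\[
\frac{\mass}m\ge\Big(\frac\Lambda m\Big)^{8/7+\eta}.
\]
\end{theorem}
\begin{proof}
By scaling, $\mass/m$ depends on $m$ and $\Lambda$ only through $\Lambda/m$, so let $\Lambda=1$. Proposition \ref{small} with $\epsilon=\kappa/200$ gives $\mass\ge cL^{1+0.56\kappa}$. Take $\eta=\kappa/14$.
\end{proof}

We turn to the dipole approximation $\hd=\frac1{2m}(p-\alpha A(0))^2+\hf$, and write $\ed=\inf\sigma(\hd)$.

\begin{theorem}\label{dipole}
Suppose Assumptions \ref{cutoff} and \ref{pot}, and fix $\alpha$. For all sufficiently small $m$, $\hd+V$ has no ground state.
\end{theorem}
\begin{proof}
Let $m\le1$. Constants may depend on $\alpha$ and $V$. The operator $\hd$ commutes with $p$, and its fiber at $p=P$ has lowest energy
\[
\ed+\frac{|P|^2}{2(m+c_0\alpha^2)},\qquad c_0=\tfrac23\|\vp/\omega\|^2 ;
\]
compare \cite[Proposition 2.3]{HSS}. To see this without an infrared condition, translate the field by the classical minimizer restricted to $|k|>\iota$. The remaining linear term is $\AAA(f_\iota)$ with $\|\hat f_\iota/\omega\|\to0$ as $\iota\to0$, and it does not affect the energy in the limit. Hence $\hd-\ed\ge cp^2$. The Gaussian trial state of Lemma \ref{self}, now with three modes, gives $\ed\le Cm^{-1/2}$.

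Let $F$ be the spectral projection of $\hd-\ed$ for $[0,4\|V\|_\infty]$, and let $\Phi=F\Phi$. Its Fourier transform in $x$ is supported in a ball $|P|\le P_0$ which does not depend on $m$, and
\[
\|(P-\alpha A(0))\hat\Phi(P)\|\le Cm^{1/4}\|\hat\Phi(P)\| .
\]
Writing $P-P'=(P-\alpha A(0))-(P'-\alpha A(0))$ we find
\[
|(\hat\Phi(P'),\hat\Phi(P))|\le k_m(P-P')\|\hat\Phi(P')\|\,\|\hat\Phi(P)\|,\qquad k_m(P)=\min(1,Cm^{1/4}/|P|).
\]
By Fourier inversion and the Schwarz inequality,
\[
\sup_x\|\Phi(x)\|^2_{\mathscr F}\le\Big(\iint_{|P|,|P'|\le P_0}\frac{k_m(P-P')^2}{|P|^2|P'|^2}\,dP\,dP'\Big)^{1/2}\|p\Phi\|^2 .
\]
The double integral tends to zero as $m\to0$, by dominated convergence. Therefore, for small $m$,
\[
|V|\le o(1)Fp^2F+2\|V\|_\infty F^\perp\le\tfrac12(\hd-\ed),
\]
and so $\hd+V-\ed\ge\frac c2p^2$. As $V$ vanishes at infinity, $\inf\sigma(\hd+V)=\ed$. It is not an eigenvalue because $p^2$ has no kernel.
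\end{proof}

\begin{remark}[Comparison with the dipole results]
Theorem \ref{dipole} is consistent with \cite[Theorem 4.2]{HSS}. The potential there is rescaled by a factor which has to grow as $m\to0$. The statement on arbitrary $m>0$ in \cite[Remark 4.5]{HSS} must accordingly be read with a potential depending on $m$.
\end{remark}

\begin{remark}[What is not proved]
The constant $\eta$ produced by the proof is very small. If the wall is a surface, of area of order $L^2$, one expects $\mass$ to be of order $L^2$, and hence the exponent $9/7$ in Theorem \ref{effmass}. We do not prove this. Nor do we treat a particle with spin, or potentials with $\int V\ge0$.
\end{remark}

\section{Examples of external potentials}
\begin{example}[Attractive potentials]
Let $V\le0$ be non-zero, infinitesimally form bounded with respect to $-\Delta$, and vanishing at infinity. For large $R$ the potential $\max(V,-1)\one_{\{|x|\le R\}}$ satisfies Assumption \ref{pot} and lies above $V$. Since $E_V$ is monotone in $V$, parts (1) and (2) of Theorem \ref{main} hold for $V$. This covers square wells, Gaussian wells and Yukawa potentials of arbitrarily small strength.
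\end{example}

\begin{example}[A well with a barrier]
Let $V=-a\one_{\{|x|<1\}}+b\one_{\{1\le|x|<2\}}$ with $a>7b\ge0$. Then Assumption \ref{pot} holds. For every $\alpha\ne0$ and all sufficiently small $m$, the Pauli-Fierz Hamiltonian has a ground state, while $H_{\rm p}(m)$ and the dipole Hamiltonian have none.
\end{example}

\end{document}
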